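\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\lin}{\multimap}
\newcommand{\U}{\mathbb{U}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\h}[1]{\mathsf{H}(#1)}
\newcommand{\rh}[1]{\mathsf{RH}(#1)}
\newcommand{\cond}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\rec}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\FK}{\mathbf{FK}}
\newcommand{\FE}{\mathbf{FE}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Let}[2]{\mathsf{let}\ #1=#2\ \mathsf{in}\ }
\newcommand{\In}{\mathbf{in}}
\newcommand{\Out}{\mathbf{out}}
\newcommand{\Put}{\mathbf{put}}
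\newcommand{\Get}{\mathbf{get}}

\begin{document}
\title{The Spectrum of Contraction in Higher-Order Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dal Lago associated two fragments of G\"odel's $\mathsf T$ with each class $\D$ of types: $\h\D$, where only variables with a type in $\D$ can be duplicated, and its ramified version $\rh\D$. He determined their expressive power for three classes of base types. We determine the power of $\h\D$ for every $\D$, and that of $\rh\D$ for every $\D$ closed under raising tiers. If $k$ is the largest order in $\D$, then $\h\D$ represents exactly the provably total functions of $\mathrm I\Sigma_{k+1}$, although it has recursion at all types. The ramified systems form a chain: polynomial time, polynomial space, exponential time, exponential space and so on, then the elementary functions with polynomially long outputs, and finally all elementary functions. The position of a system in the chain can be read off the types in $\D$.
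\end{abstract}

\section{Introduction}
Linearity and ramification are two standard ways of weakening higher-order recursion. The first limits what can be copied, and the second limits which data can drive a recursion. Together they yield polynomial time~\cite{Hof}. Dal Lago~\cite{DL} made the class of copyable types a parameter and studied three values of it, all consisting of base types. Without ramification he obtained the primitive recursive functions each time. With ramification he obtained polynomial or elementary time. He left contraction at higher types to future work.

The difficulty there is that the contraction rule looks only at the type of a value. A closure of type $\U\lin\U$ can capture variables of any order, and copying it copies them too. So a restriction on contraction neither bounds the order of recursions nor ensures that functionals of high order are called only once.

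This paper classifies the systems with higher-order contraction. Without ramification, the largest order of a copyable type is the only invariant. We also find the exact power of each recursion depth, with optimal bounds on the normalization of arbitrary terms. With ramification there are infinitely many possibilities, governed by the polarities of base types and by a variant of order which tells unary from binary data.

The upper bounds use two tools. \emph{Gauges} bound the size of data by realizability, following the idea of resource monoids~\cite{DH}. \emph{Weighted decompositions} bound the cost of evaluation. They are a variant of the expanded head reduction trees of Beckmann and Weiermann~\cite{BW}, weighted by natural sums so that linear redexes, of whatever order, cost no exponential.

Section~\ref{s:syntax} recalls the calculus, and Section~\ref{s:sub} states the results and compares them with earlier ones. The tools are developed in Section~\ref{s:tools}. Soundness is proved in Section~\ref{s:sound} and completeness in Section~\ref{s:compl}.

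\section{Syntax}\label{s:syntax}
We use the calculus of~\cite{DL}. Fix a finite family of free algebras containing the four required there, among them the unary numerals $\U$, binary strings $\B$ and binary trees $\C$. \emph{We assume that every algebra in the family is infinite}, as those four are. Elements $t$ of the algebras are \emph{data}, and $|t|$ is the number of constructors in $t$. An algebra is \emph{branching} if it has a constructor of arity at least two. It is \emph{tally} if it is not branching and has exactly one unary constructor.

A \emph{base type} $X,Y,Z$ is an algebra with a \emph{tier}, written $\mathbb A^i$. Every type has the form $A=A_1\lin\cdots\lin A_n\lin Y$, with \emph{arguments} $A_l$ and \emph{head} $Y$. The head occurs \emph{positively} in $A$, and an occurrence inside $A_l$ has opposite polarities in $A_l$ and in $A$. The largest tier in $A$ is $V(A)$. We put $|X|=1$ and $|A\lin B|=|A|+|B|+1$.

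Terms are given by
\[M::=x\mid c\mid MM\mid\lambda x.M\mid M\cond{M,\dots,M}\mid M\rec{M,\dots,M}.\]
The last two forms are the conditional and the recursion. Each has a \emph{scrutinee} and one \emph{branch} $M_c$ for every constructor $c$ of an algebra. The typing rules are those of the affine lambda calculus, contraction, and the following, where $X$ is any tier of the algebra, $a$ is the arity of $c$, and $X\stackrel a\lin C$ has $a$ arguments $X$:
\[
\frac{}{\vdash c:X\stackrel a\lin X}\qquad
\frac{(\Gamma_c\vdash M_c:X\stackrel a\lin C)_c\quad\Delta\vdash L:X}{(\Gamma_c)_c,\Delta\vdash L\cond{\vec M}:C}\qquad
\frac{(\Gamma_c\vdash M_c:X\stackrel a\lin C\stackrel a\lin C)_c\quad\Delta\vdash L:X}{(\Gamma_c)_c,\Delta\vdash L\rec{\vec M}:C}
\]
The \emph{depth} of a derivation $\pi$ is the largest number of recursion rules on a branch of $\pi$, and $|\pi|$ is its number of symbols. For a value $V$ and a datum $t=c\,t_1\cdots t_a$, the reduction rules are
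\[
(\lambda x.M)V\to M\{V/x\},\qquad t\cond{\vec M}\to M_c\,\vec t,\qquad
t\rec{\vec M}\to M_c\,\vec t\,(t_1\rec{\vec M})\cdots(t_a\rec{\vec M}).
\]
Values are variables, abstractions and terms built from constructors alone. The relation $\leadsto$ applies the rules outside abstractions and branches. A closed term of type $\B^i\lin\B^j$ \emph{represents} a function on strings. A closed term of base type reduces to its set-theoretic denotation, so programs can be verified by equational reasoning.

We adopt some conventions. In each algebra fix a nullary constructor $0$ and a constructor $s$ of positive arity, and put $t+1=s\,t\,0\cdots0$. This gives numerals at every base type. Conditionals carry the numerals $0,1,2$ between any two base types, whatever their tiers. We leave these conversions implicit, and write $o$ for $\U^0$ when it holds such values. The \emph{dummy} of a type is $*=\lambda\vec z.0$, and $F[P]_l$ is $F$ applied to $P$ in position $l$ and to dummies in all other positions. We write $\Let xLN$ for $(\lambda x.N)L$. Finally, the branches of a conditional may share variables without contraction: abstract them in each branch and apply the conditional to them.

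\section{Subsystems}\label{s:sub}
For a class $\D$ of types, $\h\D$ allows contraction only at types in $\D$, and requires all types in the contexts $\Gamma_c$ of a recursion to be in $\D$. The system $\rh\D$ also requires the tier of $X$ in a recursion to exceed $V(C)$. Let $\mathsf A$ consist of all base types, and $\mathsf W$ of those over word algebras. It is proved in~\cite{DL} that $\h\emptyset$, $\h{\mathsf W}$ and $\h{\mathsf A}$ represent the primitive recursive functions, $\rh\emptyset$ and $\rh{\mathsf W}$ the polynomial time functions, and $\rh{\mathsf A}$ the class $\FE$ of elementary functions.

The \emph{order} is given by $\ord(X)=0$ and $\ord(A\lin B)=\max(\ord(A)+1,\ord(B))$. Let $\mathsf O_k$ be the class of types of order at most $k$. The fast-growing functions are $F_0(n)=n+1$, $F_{a+1}(n)=F_a^{n+1}(n)$ and $F_\lambda(n)=F_{\lambda[n]}(n)$, with the standard fundamental sequences and $\omega[n]=n+1$. For $a\ge2$, the class $\FF_a$ contains the functions computable in time bounded by a fixed iterate of $F_a$, and $\FF_{<a}$ is the union of the earlier classes. Put $\omega_0(a)=a$ and $\omega_{k+1}(a)=\omega^{\omega_k(a)}$. The provably total functions of $\mathrm I\Sigma_{k+1}$ are $\FF_{<\omega_k(\omega)}$, and those of Peano arithmetic are $\FF_{<\varepsilon_0}$~\cite{SW}.

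\begin{theorem}\label{t:H}
Let $\D$ be any class of types and $k$ the supremum of their orders ($0$ if $\D$ is empty). Then $\h\D$ represents exactly $\FF_{<\omega_k(\omega)}$ if $k$ is finite, and $\FF_{<\varepsilon_0}$ otherwise.

Moreover, for finite $k,d\ge1$, the derivations of depth at most $d$ in $\h{\mathsf O_k}$ represent exactly $\FF_{<\omega_k(d)}$. There is $f\in\FF_{\omega_k(d)}$ such that every term $M$ with such a derivation normalizes within $f(|M|)$ steps.
\end{theorem}
Since the hierarchy is strict, $f$ cannot be taken from an earlier class.

Call $\D$ \emph{uniform} if it is closed under adding one to all tiers of a type. The classes $\emptyset$, $\mathsf W$ and $\mathsf A$ are uniform. We divide all classes into three kinds. Note that two base types are equal only if both algebra and tier agree.
\begin{itemize}
\item $\D$ is \emph{explosive} if some $A\in\D$ has a branching head, or has an argument with the same head as $A$.
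\item $\D$ is \emph{latent} if it is not explosive but, for some $A\in\D$, a branching base type occurs positively in $A$, or a base type occurs with both polarities among the arguments of $A$ (in the same argument or in two).
\item $\D$ is \emph{tame} otherwise.
\end{itemize}
The \emph{rank} $\rk(A)$ is defined like the order, except that non-tally base types have rank $1$. Put $h(\D)=1$ if $\D$ contains no arrow type. Otherwise put $h(\D)=\max(2,\sup_{A\in\D}\rk(A))$, which may be $\omega$.

Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. Among the functions with polynomially long outputs, let $\FK_{2j+1}$ be those computable in time $\exp_j(\mathrm{poly})$, and $\FK_{2j+2}$ those computable in space $\exp_j(\mathrm{poly})$. The union $\FK_\omega$ consists of the elementary functions with polynomially long outputs.

\begin{theorem}\label{t:RH}
Let $\D$ be uniform. Then $\rh\D$ represents exactly $\FK_{h(\D)}$ if $\D$ is tame, $\FK_\omega$ if $\D$ is latent, and $\FE$ if $\D$ is explosive. The upper bounds hold without uniformity.
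\end{theorem}

Every class in the chain occurs. In the following table, $\D$ is the least uniform class containing the given type.
\begin{center}
\begin{tabular}{|l|l|}\hline
Copyable type & $\rh\D$\\\hline\hline
$\B^0$ & $\FK_1$ (polynomial time)\\
$\B^1\lin\B^0$, \ or \ $(\U^2\lin\U^1)\lin\U^0$ & $\FK_2$ (polynomial space)\\
$(\B^2\lin\B^1)\lin\B^0$ & $\FK_3$ (exponential time)\\
$(\cdots(\B^{h-1}\lin\B^{h-2})\cdots)\lin\B^0$ & $\FK_h$\\
$(\B^1\lin\B^1)\lin\B^0$ & $\FK_\omega$\\
$\B^0\lin\B^0$, \ or \ $\C^0$ & $\FE$\\\hline
\end{tabular}
\end{center}

The two theorems contain the six characterizations of~\cite{DL}. Kuperberg, Pinault and Pous~\cite{KPP} extended the primitive recursive one to cyclic proofs, comparing no contraction with full contraction. The classes in the first part of Theorem~\ref{t:H} classically arise by bounding the order of \emph{recursion}~\cite{Par}, and reduction lengths are known for those fragments~\cite{BW,WW}. In $\h\D$ that order is unbounded. Clairambault, Grellois and Murawski~\cite{CGM} showed that linear arrows can be discounted from the order in model checking recursion schemes; their type system, unlike ours, prevents a copyable argument from capturing linear variables.

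Leivant~\cite{Lei} characterized $\FE$ by ramified recurrence at all types. Leivant and Marion~\cite{LM} obtained polynomial space by restricting the function types. Goerdt and Seidl~\cite{GS} found the alternating time and space hierarchy for $\mathsf T$ over finite structures, by bounding the order of all types. In Theorem~\ref{t:RH} all types remain available and the bounds on data have to be proved. We know of no earlier classification by copyable types beyond base types.

\section{Gauges and Decompositions}\label{s:tools}
\subsection{Gauges}
Fix finitely many base types and bounds $b_0\ge b_1\ge\dots\ge1$. A datum of tier $i$ is \emph{small} if its size is at most $b_i$. We define two models that record overflows. Both interpret arrows by full function spaces.

In the \emph{lax model}, a base type contains its small data, \emph{unmarked}, and all pairs $t^Z$ of a datum and a \emph{mark} $Z$, which is a base type. A constructor of type $Y$ builds the expected datum and gives it the mark of its first marked argument. If there is none, the result is unmarked when small and is marked $Y$ otherwise. Conditionals and recursions follow their reduction rules, with subterms inheriting the mark of the scrutinee. In addition, a recursion \emph{propagates} the mark of a marked scrutinee: its final result, once all arguments are supplied, receives that mark.

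In the \emph{strict model}, conditionals propagate marks too, and all $t^Z$ of a given type are identified with one element $\bot_Z$. This model is finite at every type.

In either model, \emph{if a closed term of base type has an unmarked denotation, this is its normal form}. Use the logical relation with the set-theoretic model given at base types by ``same underlying datum'' in the lax case, and by ``marked or equal'' in the strict case.

We exclude one mark $X$ at a time. A \emph{gauge} for $X$ is a commutative monoid of \emph{potentials}, with an element $u$ and, for each base type $Y$, a \emph{reading} $\|\alpha\|_Y\in\N\cup\{\infty\}$ such that $\|\alpha\|_Y\le\|\alpha+\beta\|_Y$. Write $\alpha\le\alpha'$ if $\|\alpha+\beta\|_Y\le\|\alpha'+\beta\|_Y$ for all $\beta$ and $Y$. We define when an element $v$ of the model \emph{realizes} $\alpha$, written $v\Vdash\alpha$.
\begin{itemize}
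\item At a base type $Y$: either $\|\alpha\|_Y=\infty$; or $v$ has a mark other than $X$; or $v$ is unmarked and, if $Y=X$, $|v|\le\|\alpha\|_X$.
\item At $A_1\lin\cdots\lin A_n\lin Y$: $v\,v_1\cdots v_n\Vdash\alpha+\sum\beta_l$ whenever $v_l\Vdash\beta_l$ for all $l$.
\end{itemize}
Realizability is upward closed. At a type with head $Y$ it depends only on the map $\beta\mapsto\|\alpha+\beta\|_Y$, and it always holds if $\|\alpha\|_Y=\infty$. A gauge is \emph{adequate} for $\D$, in one of the models, if the following hold.
\begin{enumerate}
\item[(G1)] The constructors of $X$ realize $u$.
\item[(G2)] If $v\Vdash\alpha$ at a base type and $c\,\vec t$ is a subterm of $v$, then the $t_l$, with the mark of $v$, realize potentials whose sum is $\le\alpha$.
\item[(G3)] If marks can propagate from a scrutinee of type $Z$ to a result with head $Y$, then $\|\alpha\|_Y<\infty$ implies $\|\alpha\|_Z<\infty$.
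\item[(G4)] If $v\Vdash\alpha$ at a type in $\D$, then $v$ realizes an idempotent potential $\le\alpha+u$.
\item[(G5)] If $v\Vdash\alpha$ at an $X$-free type with head $Y$, and $\|\alpha\|_Y<\infty$, then $v\Vdash0$.
\end{enumerate}
In all our gauges, $\|\alpha\|_Z=\infty$ implies $\|\beta\|_Z=\infty$ for some idempotent $\beta\le\alpha$. So (G2) needs checking only for unmarked data of type $X$ and finite readings: in the other cases the $t_l$ realize $\beta$ or $0$.

\begin{lemma}[Adequacy]\label{l:adeq}
Let $X$ have tier $i$ and an adequate gauge for $\D$. Let $\pi$ derive $\vdash M:Y$ in $\rh\D$, with recursions on tiers above $i$ nested at most $d$ deep, and put $W=|\pi|\,b_{i+1}^d$. If $\|Wu\|_Y<\infty$, then $\den M$ is not marked $X$.
\end{lemma}
\begin{proof}
We prove the following by induction on a subderivation $\pi'$, with nesting $d'$. If each free variable $x$ has a value realizing $\alpha_x$, then the denotation realizes $\gamma=|\pi'|\,b_{i+1}^{d'}u+\sum\alpha_x$. The affine rules are immediate, and contraction follows from (G4). Constructors of $X$ are covered by (G1), and the others realize $0$.

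For a conditional or recursion with result type $C$, we may assume that $\gamma$ has finite reading at the head of $C$. If a mark is propagated, it is not $X$ by (G3), and the result realizes every potential. Otherwise a conditional is handled by (G2). There remains a recursion on an unmarked datum $t$, of tier $m$.

If $m>i$, then $|t|\le b_{i+1}$ and the subterms of $t$ realize $0$. Replace the potentials of the variables in the branches by idempotent ones, at a cost of $u$ each, and let $\delta$ be their sum. If every branch realizes $nu+\delta$, then by induction on $t$ the result realizes $|t|nu+\delta$. This is within $\gamma$.

If $m\le i$, then $C$ is $X$-free by ramification. For each subterm $c\,\vec t$ of $t$, the element $\den{M_c}\,\vec t$ realizes $\gamma$ by (G2). Its type is $X$-free, so it realizes $0$ by (G5). The result is built from these elements by application and therefore realizes $0$.
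\end{proof}

\subsection{Weighted Decompositions}
Let $N^\bullet$ be the term of base type obtained by applying $N$ to fresh variables, its \emph{parameters}. A \emph{decomposition} is a tree of simply typed terms of base type in which every node has one of the following forms.
\begin{itemize}
\item[(dat)] A datum, with no children.
\item[(var)] $HP_1\cdots P_n$, where $H$ is a variable or a constructor. The children are the $P_l^\bullet$.
\item[(red)] $Q\vec P$, where $Q$ is a conditional or recursive redex, or $Q=(\lambda x.N)L$ with $L$ a variable or of arrow type. The \emph{main} child is $Q'\vec P$, where $Q'$ is the contractum. The \emph{side} children are $M_c^\bullet$ for each unselected branch, or $L^\bullet$ if $L$ has arrow type and $x$ is not free in $N$.
\item[(case)] $G[L]$, where $G$ is $[\cdot]\cond{\vec M}\vec P$ or $[\cdot]\rec{\vec M}\vec P$. The children are $L$ and, for every datum $t$ of its type, $G[t]$.
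\item[(let)] $N\{\vec L/\vec x\}$, with $\vec x$ fresh and possibly empty. The children are the \emph{body} $N$ and the \emph{definitions} $L_l^\bullet$. Each $x_l$ of base type must occur exactly once in $N$, as one of the $P_j$ in $N=HP_1\cdots P_n$.
\end{itemize}
The $x_l$ are \emph{let-variables}; their scope is the subtree of the body. A \emph{weighting} gives each node an ordinal greater than the natural sum $\oplus$ of the ordinals of its children. Here the children $G[t]$ of a (case) node must all have the same weight, which is counted once. The \emph{address} of a node is the path to it. The size of an address is its length plus the sizes of the data chosen along it. The \emph{norm} of an ordinal is the largest coefficient in its hereditary Cantor normal form.

We also need a \emph{bounded variant}, relative to a strict model. The role of data is then played by new constants for the elements of the base types, with $|\bot_Z|=1$, and side children are omitted. A conditional or recursion on $\bot_Z$, applied to all its arguments, is a (red) node with child $\bot_Z$.

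In both variants, the denotation of a node is determined by those of its children and by its \emph{outline}. The outline consists of the rule, the datum or head symbol in (dat) and (var), and the variables introduced, with their types. A variable is named by the place where it is introduced.

\begin{lemma}[Decomposition]\label{l:dec}
Let $\pi$ derive $\vdash M:Y$ in $\h\D$ with depth at most $d$. Then $M$ has a weighted decomposition whose let-variables have base types or types in $\D$, and such that:
\begin{enumerate}
\item The root has weight below $\omega^{d+1}$. If $M=M_0t$, this weight is bounded independently of the datum $t$. The norm of the weight of any node is elementary in $|\pi|$ and the size of its address.
\item In the bounded variant, for fixed $d$, the root has finite weight polynomial in $|\pi|+b_0$. Outlines can be computed from addresses in time polynomial in $|\pi|+b_0$.
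\end{enumerate}
\end{lemma}
\begin{proof}
Put $\wt(N)=1$ for variables, constructors and data. For other terms, let $A$ be the type of $L$, let $T_c$ be the type of $M_c$, let $\mu=\bigoplus_c(\wt(M_c)\oplus|T_c|)$, and put
\begin{gather*}
\wt(\lambda x.N)=\wt(N)\oplus1,\qquad \wt(NL)=\wt(N)\oplus\wt(L)\oplus|A|,\qquad \wt(L\cond{\vec M})=\wt(L)\oplus\mu,\\
\wt(t\rec{\vec M})=1\oplus|t|\mu,\qquad \wt(L\rec{\vec M})=\wt(L)\oplus(\mu\cdot\omega)\oplus1\quad\text{if $L$ is not a datum.}
\end{gather*}
Here $n\mu$ is the $n$-fold natural sum. In the bounded variant, replace $\mu\cdot\omega$ by $(b_0+1)\mu$. We have $\wt(L^\bullet)<\wt(L)\oplus|A|$. We also have $\wt(N\{L/x\})\le\wt(N)\oplus\wt(L)$ if $x$ occurs at most once in $N$, and not in a branch of a recursion. Every abstraction $\lambda x.N$ in $M$ over a type outside $\D$ has this property, and the steps below preserve it.

We expand a term $T$ by one or two rules.
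\begin{itemize}
\item If $T$ is a datum or is headed by a variable or constructor, use (dat) or (var).
\item If $T=(\lambda x.N)L\vec P$ with $x$ of base type, use (let) with definition $L$ and body $(\lambda x.N)x\vec P$. Then use (red), reaching $N\vec P$.
\item If instead $x$ has an arrow type in $\D$ and is free in $N$, use (red) and then (let), reaching $N\vec P$ and $L^\bullet$.
\item For any other head beta redex, and for a head conditional or recursion on a datum, use (red).
\item Otherwise $T=G[L]$. Use (case), and then (red) on each $G[t]$.
\end{itemize}
In each case the terms reached have total $\wt$ below $\wt(T)$, for each choice of $t$. For applications this follows from the two inequalities. Firing a conditional or recursive redex releases one copy of $\mu$, which exceeds the cost of one copy of each branch together with the new applications. Finally, $|t|\mu<\mu\cdot\omega$.

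Give $T$, and each term reached, the weight $2\wt$. In the last case write $\wt(T)=\wt(L)\oplus\rho$. Then $\rho$ is a successor, and each $G[t]$ gets weight $2\rho-1$. Any other intermediate node gets one more than the sum of its children. Repeating the expansion yields a weighted decomposition.

The bounds at the root follow by induction on $\pi$. Along a path, each step increases term size at most polynomially, counting the data chosen, and creates no larger types. This gives the bound on norms. In the bounded variant, term sizes are polynomial in $b_0$ and the root weight, so we can follow an address while carrying the current term.
\end{proof}

Fix an integer $\Lambda$ exceeding by at least two the number of constructors and the number of arguments of each type in $\pi$, including its subtypes. Then each sum in the weighting has fewer than $\Lambda$ terms. The next construction preserves this. By \emph{grade} we mean either order or rank.

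\begin{lemma}[Elimination]\label{l:elim}
Suppose a closed term has a decomposition of weight $\gamma$ with let-variables of grade at most $r$, where $r$ exceeds the grade of every base type. Then it has one of weight $\Lambda^\gamma$ with let-variables of grade below $r$. If $\gamma$ is finite, the new tree has height at most $\gamma$. Elementary bounds on norms in terms of $|\pi|$ and addresses are preserved. So is computability of outlines in time polynomial in $|\pi|+b_0$ and the size of the address.
\end{lemma}
\begin{proof}
Call let-variables of grade $r$ \emph{top}, and let $p_x$ be the definition node of a top variable $x$. Each new node is a copy of an old node $p$. Its term is that of $p$, with the top variables in scope replaced, innermost first, by the terms they stand for. Other variables get fresh names in each copy. Starting at the root, we proceed as follows.
\begin{itemize}
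\item At a (let) node, delete the top variables and their definitions.
\item At a node $x\vec P$ with $x$ top, the term at $p_x$ has the form $L\vec y$. Use (let) with variables $\vec y$, with a copy of $p_x$ as body, and with copies of the children $P_l^\bullet$ as definitions. The $y_l$ have grade below $r$ and satisfy the side condition.
\item At any other node, keep the rule.
\end{itemize}
This is a decomposition, because substitution for a variable of arrow type preserves every rule except (var) at that variable.

Let $\gamma(p)$ be the old weight of $p$. Put $\bar\gamma(p)=\gamma(p)\oplus\bigoplus_x\gamma(p_x)$, where $x$ ranges over the top variables in scope at $p$. Then $\bar\gamma$ decreases along every new edge. On entering the body of an old (let), the new summands are paid for by the old weighting. On jumping to $p_x$, the summand $\gamma(p)>0$ is lost and nothing is gained. The other edges are clear. This bounds the height.

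Give each copy of $p$ the weight $\Lambda^{\bar\gamma(p)}$. Since $\Lambda^{\omega\cdot a+n}=\omega^a\cdot\Lambda^n$, a natural sum of fewer than $\Lambda$ ordinals, each at most $\Lambda^\beta$, is below $\Lambda^{\beta+1}$. So this is a weighting.

A new address can be followed in the old tree while recording the current names of the variables in scope. Each step goes to a child of the current node or of an ancestor. Hence the old addresses involved, including those of the $p_x$, are no larger than the new one. The last two claims follow.
\end{proof}

\section{On the Complexity of Evaluation}\label{s:sound}
\subsection{$\h\D$ and Ordinal Recursion}
We use the following form of the length function theorem~\cite{BCW,Sch14,Sch16}. \emph{For $g$ elementary and $a<\varepsilon_0$, there is a function $f$ such that $l\le f(n)$ whenever $\omega^a>\gamma_0>\dots>\gamma_l$ and each $\gamma_j$ has norm at most $g^j(n)$. One can take $f$ primitive recursive if $a$ is finite, and in $\FF_a$ otherwise.}

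\begin{proposition}\label{p:H}
The upper bounds in Theorem~\ref{t:H} hold.
\end{proposition}
\begin{proof}
Let $\pi$ type $M$ in $\h{\mathsf O_k}$ with depth at most $d$, where $d\ge1$. By substituting and applying dummies, we may assume that $M$ is closed and of base type. Apply Lemma~\ref{l:dec}, and then Lemma~\ref{l:elim} $k$ times. All let-variables now have base type. The root has weight below $\omega^{d+1}$ if $k=0$, and below $\omega^{\omega_k(d)}$ otherwise.

Traverse the tree depth first, keeping an assignment $\theta$ of data to the base variables in scope and computing the denotation of each node. Parameters are interpreted as dummies. At (let), visit the definitions and then the body, extending $\theta$ by their values. At (case), visit $L$ and then only $G[t]$, where $t$ is the value of $L$. At other nodes, visit all children.

We claim that the number of visits bounds the length of every reduction of $M$. Let $\Rightarrow$ contract, in any context, conditional redexes, recursive redexes, and beta redexes whose argument is a datum or has arrow type. It contains $\leadsto$ on closed terms, and it terminates by strong normalization of $\mathsf T$. Let $\nu(T)$ be the length of the longest $\Rightarrow$-reduction of $T\theta$. It suffices to show that $\nu$ at a node is at most one plus the sum of $\nu$ over its visited children.

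This is clear for (dat) and (var). For (red), consider the steps made before the head redex is fired. They take place independently in its components and in $\vec P$. Those in unselected branches or in an unused argument are counted by the side children. Each of the others can be reproduced by at least one step from the main child, taking steps in the argument $L$ first. In this way the main child reaches the term obtained on firing the redex. For (case) and (let), we have a subterm $L$ of base type which is the head scrutinee or an outermost argument. It is not copied, erased or inspected until it becomes a datum, and that datum can only be its value $t$. So a reduction splits into one of $L$ and one of the term with $t$ in place of $L$. This proves the claim.

The natural sum of the weights of the nodes waiting to be visited decreases at each visit. The weight of a waiting $G[t]$ is known before $t$ is, so this sum is well defined. From one visit to the next, the number of waiting nodes and the sizes of all addresses and values grow at most elementarily. Hence the $j$th sum has norm at most $g^{j+1}(|\pi|)$, for an elementary $g$ depending only on $k$. For $k\ge1$, the length function theorem bounds the number of visits by a function of $|\pi|$ in $\FF_{\omega_k(d)}$.

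To replace $|\pi|$ by $|M|$, take the most general simple typing with the same algebras at constructors and scrutinees. Instantiate type variables by $\U^0$ and set all tiers to $0$. No order increases, and there is a derivation of size elementary in $|M|$.

Finally, let $M=M_0t$ with $M_0$ fixed. The root weight is now below a fixed $\omega^a$, with $a$ finite if $k=0$ and $a<\omega_k(d)$ otherwise. A reduction can be executed in time elementary in its length and $|M|$. So the function represented by $M_0$ is primitive recursive if $k=0$, and in $\FF_{<\omega_k(d)}$ otherwise. Each derivation uses finitely many types, which also covers classes of unbounded order.
\end{proof}

\subsection{Tame Classes and the Exponential Hierarchy}
\begin{lemma}\label{l:tame}
Let $\D$ be tame, $X$ a base type of tier $i$, and $1\le W^2\le b_i$. In the strict model there is an adequate gauge for $X$ in which all readings of $Wu$ are finite.
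\end{lemma}
\begin{proof}
Suppose first that $X$ is not branching. Potentials are quadruples $\alpha=(w,\eta,\sigma,\tau)\in\N^4$ with $\eta\le\sigma$. They are combined by addition in the first component and maximum in the others, and $u=(1,0,0,0)$. Informally, $w$ counts constructors used linearly, $\sigma$ accounts for shared producers of data and $\tau$ for shared consumers, while $\eta$ accounts for shared producers with head $X$. Call $\alpha$ \emph{safe} if
\[Ww+\sigma+\tau\le W^2.\]
Every reading of $\alpha$ is $w+\eta$ if $\alpha$ is safe, and $\infty$ otherwise. Finite readings are at most $b_i$, so (G1)--(G3) hold, and (G5) follows by induction on the type. All unsafe potentials are equivalent to an idempotent one, so (G4) concerns only safe $\alpha$. Put
\[\alpha^+=(0,w+\eta,Ww+\sigma,0),\qquad\alpha^-=(0,0,0,Ww+\tau),\qquad\alpha^\pm=(0,w+\eta,w+\eta,Ww+\tau).\]
These are idempotent. From $\max(x+y,z)\le x+\max(y,z)$, $\eta\le\sigma$ and $w\le W$ we get $\alpha^+,\alpha^-\le\alpha$ and $\alpha^\pm\le\alpha+u$. For $v\Vdash\alpha$ at a type $A$, we claim:
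\begin{enumerate}
\item[(i)] If $X$ occurs only positively in $A$, then $v\Vdash\alpha^+$.
\item[(ii)] If $X$ occurs only negatively in $A$, then $v\Vdash\alpha^-$.
\item[(iii)] If $X$ is the head of $A$, occurs only negatively elsewhere in $A$, and is the head of no argument, then $v\Vdash\alpha^\pm$.
\end{enumerate}
Each type of a tame class falls under one of these cases, so the claim gives (G4).

We use induction on $A$. Take arguments $v_l\Vdash\beta_l$ with $\sum\beta_l=(w',\eta',\sigma',\tau')$. We may assume that the sum of this and the claimed potential is safe. In case (i), this gives $Ww+\sigma+Ww'+\tau'\le W^2$. The arguments realize $\beta_l^-$, and $\alpha+\sum\beta_l^-$ is safe with reading $w+\eta$. In cases (ii) and (iii), it gives $Ww'+\sigma'+Ww+\tau\le W^2$. The arguments realize $\beta_l^+$, and $\alpha+\sum\beta_l^+$ is safe. In case (iii) we may also set the second component of each $\beta_l^+$ to zero, because only safety matters at a head other than $X$. The reading is then $w+\eta$. Thus in all cases $v\,\vec v$ is not marked $X$, and it has size at most $w+\eta$ if it is unmarked of type $X$. The claim follows.

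If $X$ is branching, keep only the potentials with $\eta=\sigma=0$. Finite readings are then additive, which gives (G1). For (G2), use $t_l\Vdash|t_l|u$. The proof of (i) and (ii) goes through with $\alpha^+=(w,0,0,0)$. By tameness $X$ occurs only negatively in $\D$, so (ii) gives (G4).
\end{proof}

\begin{proposition}\label{p:tame}
If $\D$ is tame, every function representable in $\rh\D$ is in $\FK_{h(\D)}$.
\end{proposition}
\begin{proof}
We may assume that $\D$ is finite. Let $h=h(\D)$, and let $\pi$ type the fixed program applied to an input, with depth at most $d$, where $d\ge1$. Put $b_i=1$ above the tiers of $\pi$, and define downwards
\begin{equation}\label{e:b}
W_i=|\pi|\,b_{i+1}^d,\qquad b_i=W_i^2.
\end{equation}
These bounds are polynomial in the input length. By Lemmas~\ref{l:adeq} and~\ref{l:tame}, the denotation in the strict model is unmarked. We compute it from a bounded decomposition.

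If $h=1$, all variables in scope have base type. A depth-first evaluation visits no more nodes than the weight of the root, so it takes polynomial time.

Otherwise $h$ is $2j+2$ or $2j+3$. Apply Lemma~\ref{l:elim} $j+1$ times, with rank as grade. The resulting tree has height $\exp_j(\mathrm{poly})$, and its let-variables have rank at most $r=h-j-1\ge1$. There are no side children, so by induction from the root all parameters have rank below $r$. A type of rank $s$ has at most $\exp_s(\mathrm{poly})$ elements. Hence every variable in scope has a table of length $\exp_{r-1}(\mathrm{poly})$.

Evaluate a node recursively, given tables for its variables. At (let) and (var), tabulate each definition or argument by evaluating the corresponding child for all values of its parameters. At (case), evaluate $L$ and then the selected child. At (red), pass to the child. Outlines are recomputed from addresses, so the tree is never stored. Each call makes at most $\exp_{r-1}(\mathrm{poly})$ recursive calls.

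If $h=2j+2$, then $r-1=j$ and the stack takes space $\exp_j(\mathrm{poly})$. If $h=2j+3$, then $r-1=j+1$ and the time is at most $\exp_{j+1}(\mathrm{poly})^{\exp_j(\mathrm{poly})}$, which is $\exp_{j+1}(\mathrm{poly})$.
\end{proof}

\subsection{The Remaining Classes and Elementary Time}
The next bound is the counterpart for this calculus of Leivant's~\cite{Lei}.
\begin{proposition}\label{p:elem}
For every $\D$, every function representable in $\rh\D$ is in $\FE$.
\end{proposition}
\begin{proof}
Let $\kappa$ be the largest arity of a constructor. For any $X$ of tier $i$, take all the quadruples of Lemma~\ref{l:tame}, but read a safe one as $(\kappa+1)^{w+\eta}$. If $b_i\ge(\kappa+1)^{W^2}$, this gauge is adequate for the class $\D_X$ of base types and $X$-free types. Indeed, (G1) follows from $1+\kappa(\kappa+1)^n\le(\kappa+1)^{n+1}$. Conditions (G2) and (G4) hold at $X$ using $\alpha^+$, and the rest is as before.

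Let $M$ be the program applied to an input. We choose elementary bounds $b_i$ downwards. Suppose that those above $i$ are chosen, and let $X$ have tier $i$. Unfold each recursion on a tier $m>i$ into $b_m$ levels of conditionals. Use eta expansion to give every conditional a base result type, and take the beta normal form $N$. The denotation in the strict model is unchanged. The orders of the types do not depend on the input, so $N$ has elementary size.

Every variable of $N$ has a type in $\D_X$. To see this, descend from the root, maintaining that all free variables, and all arguments of the current type, are in $\D_X$. The current term is $\lambda\vec y.H\vec P$, where $H$ is such a variable, a constructor, a conditional with base result, or a recursion with $X$-free result. In each case the $P_l$, the scrutinee and the branches satisfy the invariant.

So $N$ has a derivation in $\rh{\D_X}$, of elementary size $W$, with no recursion on tiers above $i$. Choose $b_i\ge b_{i+1}$ with $b_i\ge(\kappa+1)^{W^2}$ for every such $X$. By Lemma~\ref{l:adeq}, $\den M$ has no mark of tier $i$. In the end $\den M$ is unmarked. The types of $M$ have elementary cardinality, so tabulation computes it in elementary time.
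\end{proof}

A latent class allows very large intermediate data. The lax model shows that they cannot make the output large.

\begin{proposition}\label{p:out}
If $\D$ is not explosive, every function representable in $\rh\D$ has polynomially long outputs.
\end{proposition}
\begin{proof}
Use the bounds~\eqref{e:b}. By Lemma~\ref{l:adeq}, it suffices to give, for each $X$ of tier $i$ and $W=W_i$, an adequate gauge in the lax model with finite readings of $Wu$. Write $Y\preceq Z$ if $Y=Z$ or $Y$ has a lower tier than $Z$. Say that $Y$ \emph{sees} $Z$ if $Y\preceq Z\preceq X$.

A potential consists of $w\in\N$, combined by addition, and slots $m_Z\in\N\cup\{\infty\}$ for $Z\preceq X$, combined by maximum. If $X$ is branching, we require $m_X\in\{0,\infty\}$. The potential $u$ has $w=1$ and zero slots. For $Y\preceq X$, put
\[\|\alpha\|_Y=w+\sum_{Y\text{ sees }Z}m_Z\]
if this is at most $W$, and $\infty$ otherwise. All other readings are $0$. Let $\epsilon_Z$ have $m_Z=\infty$ and all other components zero, with $\epsilon_Z=0$ if $Z\not\preceq X$. If $\|\alpha\|_Z=\infty$, then $\epsilon_Z\le\alpha$. An element with head $Z$ that realizes some potential also realizes $\epsilon_Z$.

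Conditions (G1) and (G2) hold as in Lemma~\ref{l:tame}. Condition (G3) holds because marks propagate only to lower tiers. For (G4) and (G5), let $v\Vdash\alpha$ have head $Y$. If $Y\not\preceq X$, then $v\Vdash0$. Otherwise take arguments $v_l\Vdash\beta_l$ with heads $Z_l$. Whenever $Y$ does not see $Z_l$, replace $\beta_l$ by $\epsilon_{Z_l}$, which contributes nothing to readings at $Y$.

For (G5), we may assume $\|\sum\beta_l\|_Y<\infty$. The remaining $\beta_l$ then have finite reading at $Z_l$, and can be replaced by $0$ by induction on the type. Hence $v\,\vec v$ is not marked $X$.

For (G4), let $\alpha^\circ$ be $\alpha$ with $w$ added to $m_Y$ and then set to zero. This is a potential because $Y$ is not branching. It is idempotent, and $\alpha^\circ\le\alpha$. No $Z_l$ equals $Y$, so each remaining $Z_l$ has a higher tier and does not see $Y$. We may therefore set slot $Y$ of $\beta_l$ to zero. The resulting potentials $\beta_l'$ satisfy $\|\alpha+\sum\beta'_l\|_Y\le\|\alpha^\circ+\sum\beta_l\|_Y$. Hence $v\Vdash\alpha^\circ$.
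\end{proof}
Propositions~\ref{p:tame}--\ref{p:out} give the upper bounds in Theorem~\ref{t:RH}.

\section{Embedding the Hierarchies}\label{s:compl}
A type $B$ is a \emph{retract} of $A$ if there are terms $\In:B\lin A$ and $\Out:A\lin B$ with $\Out(\In\,x)=x$. If $A\in\D$, then $B$ is \emph{copyable}: we may program as if $B$ were in $\D$, by replacing $\lambda x.N$ with $\lambda x.\Let{x'}{\In\,x}N\{\Out\,x'/x\}$.

\begin{lemma}\label{l:ret}
Let $\D$ contain a type of order at least $r$. In $\h\D$, every type $B$ over $\U^0$ of order at most $r$ is a retract of every type $G$ of order at least $r$. In particular, $B$ is copyable.
\end{lemma}
\begin{proof}
Recursion converts numerals between base types. For $r=0$, store a numeral as a constant function and retrieve it using dummies. For $r>0$, the arguments $B_1,\dots,B_n$ of $B$ can be packed, without contraction, into one type $B'$ of order below $r$:
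\[\langle f_1,\dots,f_n\rangle=\lambda\vec x_1\cdots\vec x_n.\,\mathrm{tuple}(f_1\vec x_1,\dots,f_n\vec x_n).\]
The projections $\mathrm{pr}_j$ use dummies. Numerical tupling and its inverses are primitive recursive, hence available in $\h\emptyset$~\cite{DL}. By induction, $B'$ is copyable and is a retract of some argument $G_l$ of $G$. Up to conversion of results, put
\[\In\,f=\lambda\vec z.\,\Let v{\Out\,z_l}f(\mathrm{pr}_1v)\cdots(\mathrm{pr}_nv),\qquad \Out\,F=\lambda\vec x.\,F[\In\langle\vec x\rangle]_l.\qedhere\]
\end{proof}

\begin{proposition}\label{p:Hc}
The lower bounds in Theorem~\ref{t:H} hold.
\end{proposition}
\begin{proof}
Identify strings with numbers by dyadic notation. The conversions iterate $n\mapsto2n+1$ and $n\mapsto2n+2$, or the dyadic successor, and are definable in $\h\emptyset$. The case $k=0$ is then in~\cite{DL}. For $k,d\ge1$, each function in $\FF_{<\omega_k(d)}$ has the form $g(x,F_a(x+c))$, with $g$ primitive recursive and $a<\omega_k(d)$. In $\h{\mathsf O_1}$, both $g$ and the conversions have depth one, since recursion at base types can be performed by the closed term $\lambda x\vec y.x\rec{\vec y}$. By Lemma~\ref{l:ret}, it remains to define $F_a$ over $\U^0$ in $\h{\mathsf O_k}$ with depth at most $d$.

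We use the classical iteration functionals (see~\cite{SW}). Let $T_0=\U^0$ and $T_{j+1}=T_j\lin T_j$. For $\Phi:T_{j+1}$, put $\Phi^0=\mathrm{id}$, $\Phi^{a+1}=\Phi\circ\Phi^a$ and $\Phi^\lambda x_j\cdots x_0=\Phi^{\lambda[x_0]}x_j\cdots x_0$. Then
\begin{equation}\label{e:it}
\Phi^\omega=\lambda x_j\cdots x_0.\,(x_0+1)\rec{\lambda v.\Phi,\,x_j}\,x_{j-1}\cdots x_0.
\end{equation}
Let $J_{j+2}=\lambda\Phi.\Phi^\omega$. Transfinite induction gives $F_a=J_2^aF_0$. For $j\ge1$ it also gives $\Phi^{a+a'}=\Phi^{a'}\circ\Phi^a$ when $a+a'=a\oplus a'$, and then $\Phi^{\omega^a}=J_{j+2}^a\Phi$.

The terms $J_2,\dots,J_{k+1}$ have depth one in $\h{\mathsf O_k}$. Substituting a closed $\Phi:T_{k+1}$ in~\eqref{e:it} stays in $\h{\mathsf O_k}$ and adds one to the depth. So $J_{k+1}^{\omega^e}$ has depth $e+1$, and composition gives $J_{k+1}^a$ for all $a<\omega^d$ with depth at most $d$. The two identities then give, at the same depth, $J_k^a$ for $a<\omega_2(d)$, and so on down to $J_2^a$ for $a<\omega_k(d)$.
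\end{proof}

We turn to the ramified systems, and assume from now on that $\D$ is uniform. Three constructions are available in $\rh\emptyset$.
\begin{itemize}
\item The size of a datum can be computed at any lower tier $j$, by recursion at type $\U^j\lin\U^j$.
\item An input of high enough tier yields both its length and a copy of itself. Recur at type $(\U^j\lin\B^0\lin Y)\lin Y$, with steps $\lambda vFK.F(\lambda ny.K(n+1)(c\,y))$.
\item A machine with counters and binary stacks can be run for $n$ steps, given $n$ at a tier above those of its registers. Any base type can hold a counter. A non-tally one can hold a stack, using two unary constructors, or $c\,t\,0\,0\cdots0$ and $c\,t\,1\,0\cdots0$. If $\vec X$ are the register types and $S=\vec X\lin Y$, one step is a closed affine term of type $S\lin S$ without recursion, and we iterate it.
\end{itemize}
In particular, a Turing machine can be simulated once a large enough numeral is available.

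\begin{proposition}\label{p:expl}
If $\D$ is explosive, then $\rh\D$ represents all of $\FE$.
\end{proposition}
\begin{proof}
Let $A\in\D$ be a witness, with head $X$. If $X$ is branching, it is a retract of $A$, and iterating $z\mapsto c\,z\,z\,0\cdots0$ $n$ times gives a datum of size at least $2^n$. If the argument $A_l$ has head $X$, then $X\lin X$ is a retract of $A$ by
\begin{equation}\label{e:fun}
\In\,f=\lambda\vec z.f(z_l\,\vec*),\qquad\Out\,F=\lambda x.F[\lambda\vec y.x]_l.
\end{equation}
Iterating $f\mapsto f\circ f$ on the successor again gives size at least $2^n$. By uniformity, for arbitrarily large $i$ there is a term of some type $\U^m\lin\U^i$ computing a function $\ge2^n$. Composing such terms exceeds any elementary time bound.
\end{proof}

For any arrow type $A\in\D$, the terms~\eqref{e:fun}, with the implicit conversions, make $o\lin o$ copyable for functions on $\{0,1,2\}$. We use this to build exponentials in continuation-passing style.

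\begin{lemma}\label{l:lat}
If $\D$ is latent, then $\rh\D$ decides every elementary language.
\end{lemma}
\begin{proof}
Let $A\in\D$ and $X$ be witnesses. Then $A$ is an arrow type. Put $K=X\lin o$. All continuations $k:K$ below take values in $\{0,1\}$. For a positive occurrence of $X$ in a type $B$, we define $\Put:X\lin B$ and $\Get:B\lin K\lin o$. For a negative one, we define $\Put':K\lin B$ and $\Get':B\lin K$. At the head, let $\Put\,x=\lambda\vec z.x$ and $\Get\,F\,k=k(F\,\vec*)$. For an occurrence inside the argument $B_l$, use the terms for $B_l$:
\[\Put\,x=\lambda\vec z.\Get'z_l\,x,\quad\Get\,F\,k=F[\Put'k]_l,\quad\Put'k=\lambda\vec z.\Get\,z_l\,k,\quad\Get'F\,x=F[\Put\,x]_l.\]
These terms are affine, and by induction $\Get(\Put\,x)k=k\,x=\Get'(\Put'k)x$.

Suppose that $X$ is branching and positive in $A$. The term
\[\lambda kx.\,\Let G{\Put\,x}\Get\,G\,(\lambda v.\Get\,G\,(\lambda v'.k(c\,v\,v'\,0\cdots0)))\ :\ K\lin K\]
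contracts only $G:A$. Its $n$th iterate passes a datum of size at least $2^n$ to its continuation.

For the other case, we need one term to serve two occurrences. Let $X$ occur positively in $B_l$ and negatively in $B_{l'}$, where possibly $l=l'$. Modify $\Put$ at $B_l$ to add two to its final result, and $\Get$ to undo this. Now $z_l\,\vec*$ reveals whether $z_l$ is some $\Put\,x$, or is a dummy or some $\Put'k$. Let $\mathbf{test}\,z_l$ be $1$ in the first case and $0$ in the others. For $P:K\lin o$ and $Q:K$, which may share variables, define a term of type $B$:
\[(P\,\&\,Q)=\lambda\vec z.\,\Let T{\bigl(0\mapsto P(\Get'z_{l'});\ 1\mapsto\Get\,z_l\,Q;\ 2\mapsto\mathbf{test}\,z_l\bigr)}T(T\,2).\]
Here $T:o\lin o$ is defined by cases, and it is the only variable contracted. We have
\[\Get(P\,\&\,Q)k=P\,k,\qquad\Get'(P\,\&\,Q)x=Q\,x.\]
If the positive occurrence in $B$ is instead its head, and $P=\lambda k.k\,y$, we obtain the same equations by omitting case $0$ and replacing $T(T\,2)$ with ``if $T\,2=1$ then $T\,1$ else $y$''.

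Now suppose that $X$ occurs positively in $A_l$ and negatively in $A_{l'}$. Given $x$ and $k$, there is a list $\vec a=\mathrm{args}(x,k)$ of arguments for $A$ such that $\Get\,a_l\,k'=k'x$ and $\Get'a_{l'}=k$. If $l\ne l'$, use $\Put\,x$ and $\Put'k$. If $l=l'$, use $((\lambda k'.k'x)\,\&\,k)$, with the $\Get$ and $\Get'$ belonging to it. The other arguments are dummies. Define
\begin{align*}
\mathbf{Twice}=\lambda H.\ &\mathsf{let}\ F=\bigl(\lambda\vec a.\,\Let G{(\Get\,a_l\ \&\ \Get'a_{l'})}\Get\,G\,(H(\Get'G))\bigr)\\
&\mathsf{in}\ \lambda kx.\,F\,\mathrm{args}\bigl(x,\ \lambda x'.F\,\mathrm{args}(x',k)\bigr).
\end{align*}
Both $F$ and $G$ have type $A$, and $H:K\lin K$ occurs once. The equations give $F\,\mathrm{args}(x,k)=H\,k\,x$, so $\mathbf{Twice}\,H=H\circ H$ on our continuations. Iterating $\mathbf{Twice}$ $n$ times on $\lambda kx.k(x+1)$ gives $\lambda kx.k(x+2^n)$.

In both cases, uniformity yields terms of type $\U^m\lin(\U^i\lin o)\lin o$, for arbitrarily large $i$, which on input $n$ pass a number $\ge2^n$ to their continuation. Nest enough of them, and run the Turing machine on the copy of the input in the innermost continuation.
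\end{proof}

For the rest of the section, let $A\in\D$ be an arrow type. Let $q$ be the input length plus two, and let $m$ exceed all other tiers in use. Store $q$ as a constant function in a copy of $A$ with sufficiently raised tiers. It is then available everywhere at tier $m+1$. Nested recursions give each $q^c$ at tier $m$, so we have loops of length $q^c$ at all types with tiers below $m$. By running machines we obtain \emph{primitives}: all polynomial time functions on polynomially long strings and numerals, at any tiers below $m$.

With primitives converting the numerals, \eqref{e:fun} makes functions from positions $p<q^c$ to bits copyable. A loop therefore defines a term $\mathbf{tab}$ which turns such a function into the string of its values.

A \emph{bounded type} is a type over $\B^0$ in which each occurrence of $\B^0$ carries a power of $q$ bounding the length of its strings. It denotes a finite set, with arrows read as full function spaces. Correctness at bounded types refers to the logical relation which is the identity on strings within the bounds.

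\begin{lemma}\label{l:bret}
If $1\le r\le\rk(A)$, every bounded type $B$ of rank at most $r$ is a retract of every type $G$ of rank at least $r$ with tiers below $m$. In particular, $B$ is copyable.
\end{lemma}
\begin{proof}
Use codes of fixed length for bounded strings. If $r=1$, then $B$ is a type of strings. When the head of $G$ is not tally, store a string as a constant function. Otherwise $G$ is an arrow type. Store the function from positions to bits of the code by~\eqref{e:fun}, and retrieve the string with $\mathbf{tab}$.

If $r>1$, some argument $G_l$ has rank at least $r-1$. As in Lemma~\ref{l:ret}, pack a position and the arguments of $B$ into a bounded type $B'$ of rank at most $r-1$. By induction, $B'$ is copyable and is a retract of $G_l$. With primitives $\mathrm{bit}$ and $\mathrm{decode}$ for the codes, put
\begin{align*}
\In\,f&=\lambda\vec z.\,\Let v{\Out\,z_l}\mathrm{bit}\bigl(\mathrm{pr}_0v,\ f(\mathrm{pr}_1v)\cdots(\mathrm{pr}_nv)\bigr),\\
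\Out\,F&=\lambda\vec x.\,\mathrm{decode}\bigl(\mathbf{tab}(\lambda p.F[\In\langle p,\vec x\rangle]_l)\bigr).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{p:K}
$\rh\D$ represents all of $\FK_{h(\D)}$. If $\D$ is latent, it represents all of $\FK_\omega$.
\end{proposition}
\begin{proof}
The case $h(\D)=1$ is in~\cite{DL}. Otherwise $\D$ contains an arrow type, and it suffices to decide languages. Indeed, the bits of a fixed-length code of $f(x)$ form a language of the same complexity as $f$, and $\mathbf{tab}$ assembles them. Together with Lemma~\ref{l:lat}, this settles the latent case. It remains to treat each finite $h$ with $2\le h\le h(\D)$.

For $h=2$, iterate $q^c$ times the functional
\[\lambda f\,y.\,\Let T{\lambda\beta.f(y\beta)}\mathrm{nand}(T\,0,T\,1),\]
where $y\beta$ extends the string $y$ by the bit $\beta$. Applied to a polynomial time predicate, this evaluates polynomially many alternating quantifiers. So it decides every language in polynomial space.

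For $h\ge3$, bounded types of rank at most $h$ are copyable by Lemma~\ref{l:bret}. We count with higher types, as in~\cite{GS,Jon}. Let $s$ be a power of $q$, and put $N_i=\exp_i(s)$. If $i\ge1$ and $\rk(B)+i\le h$, there is a term $\mathbf{It}_{B,i}$ sending $f:B\lin B$ to $f^{N_i}$. For $i=1$, iterate $f\mapsto f\circ f$ $s$ times. Then put $\mathbf{It}_{B,i+1}=\mathbf{It}_{B\lin B,\,i}(\lambda f.f\circ f)$.

Let $S_1$ be the strings of length $s$, and $S_{r+1}$ the functions from $S_r$ to bits. Thus $S_r$ has rank $r$ and codes the numbers below $N_r$ in binary. Put $j=\lfloor(h-1)/2\rfloor$. For $r\le j$ we define the zero test, and the successor and predecessor modulo $N_r$. On $S_1$ they are primitives. For $x\in S_{r+1}$ and a bit $\beta$, iterate
\[g\ \mapsto\ \lambda p.\,(x\,p=\beta)\wedge\bigl(p=0\vee g(p-1)\bigr)\]
$N_r$ times on the constantly true function. This is allowed because $2r+1\le h$. The result tells whether all bits of $x$ up to position $p$ equal $\beta$. It gives the zero test, the carries and the borrows on $S_{r+1}$.

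For $s$ large enough, the given language is decided by a one-tape machine that uses fewer than $N_j$ cells and at most $N_{h-j-1}$ steps, and then idles with its answer in cell $0$. Represent a configuration by a function $C$ from $S_j$ to cell contents, recording the state at the scanned cell. Its type has rank $j+1$. A loop builds the initial configuration by repeatedly shifting the tape and writing in cell $0$. One step is $C\mapsto\lambda p.\delta(C(p-1),C\,p,C(p+1))$, for a finite function $\delta$. Since $(j+1)+(h-j-1)=h$, it can be iterated $N_{h-j-1}$ times.
\end{proof}
Propositions~\ref{p:H} and~\ref{p:Hc} prove Theorem~\ref{t:H}. Propositions~\ref{p:expl} and~\ref{p:K} complete the proof of Theorem~\ref{t:RH}.

\section{Conclusions}
Over infinite algebras, we have determined the expressive power of every system $\h\D$ and of every uniform system $\rh\D$. In both cases it depends only on explicit features of the copyable types, although recursion is allowed at every order.

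Theorem~\ref{t:RH} concerns represented functions, and does not bound the length of call-by-value reductions. Its algorithm combines partial normalization with tabulation, as Terui~\cite{Ter} does for the simply typed lambda calculus.

Uniformity cannot be dropped from the classification. The system $\rh{\{\C^1\}}$ has outputs of length $2^n$, obtained by building a complete tree at tier $1$ and counting its nodes. All its outputs have length at most $2^{\mathrm{poly}(n)}$: use the gauge of Proposition~\ref{p:elem} for $\C^1$, and that of Lemma~\ref{l:tame} for every other $X$, since $\C^1$ is then $X$-free. So its class lies outside the chain. For non-uniform classes we have proved upper bounds only. Their exact classification, and the effect of admitting finite algebras, remain open.

\end{document}
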